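\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\def\tr{{\rm tr}}
\def\E{{\rm E}}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cE{\mathcal E}

\begin{document}
\title{Multivariate Penalized Splines with Estimated Smoothing Parameters: Limit Distributions and Valid Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the pointwise limit distribution of thin plate splines and of tensor-product P-splines, with explicit bias and variance, for scattered data in any dimension $d$ and any penalty order $m>d/2$. We then let restricted maximum likelihood (REML) choose the smoothing parameters, as is done in practice. For every regression function of finite and nonzero roughness, and at almost every point, the resulting estimator is asymptotically normal and \emph{unbiased} at the rate $n^{-m/(2m+d)}$. The usual standard errors therefore give pointwise confidence intervals of exact asymptotic level. Wahba's Bayesian intervals are conservative, with a limiting coverage determined by $d/m$ and the nominal level. No manual undersmoothing, bias correction or self-similarity assumption is needed. The mechanism is not special to these two smoothers. For any finite collection of lower semicontinuous quadratic penalties and any design distribution, the loss of the REML fit is asymptotically equal to its reported variance unless the fit is nearly parametric. With normal errors this proves an across-the-function coverage property for additive models, tensor-product smoothing splines and Gaussian process regression.
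\end{abstract}

\section{Introduction}

This paper finds the limit distribution of the two standard multivariate spline smoothers when their smoothing parameters are estimated from the data. It also proves that the intervals routinely reported with them are asymptotically valid. We observe $y_i=\mu(x_i)+\epsilon_i$, $1\le i\le n$, and estimate $\mu$ by the function $\hat\mu$ in a linear space $V$ that minimizes
\begin{equation}\label{pls}
\frac1n\sum_{i=1}^n\{y_i-u(x_i)\}^2+J_\lambda(u),\qquad J_\lambda=\sum_{j=1}^q\lambda_jJ_j ,
\end{equation}
where $J_1,\dots,J_q$ are quadratic penalties. The leading examples are thin plate splines (TPS; Duchon, 1977) and the tensor-product P-splines of Eilers and Marx (2003), denoted by E-M. In applications $\lambda$ is usually chosen by REML (Wahba, 1985; Wood, 2011), and the fit is displayed with the Bayesian intervals of Wahba (1983).

In one dimension the local behavior of splines is described by an equivalent kernel (Silverman, 1984; Nychka, 1995; Li and Ruppert, 2008). Xiao, Li and Ruppert (2013) obtained a bivariate central limit theorem with explicit bias and variance for their sandwich smoother. Its penalty is built so that the smoother matrix is a Kronecker product, and scattered data must be binned first. The TPS and E-M smoothers do not factor in this way. Their global rates are known (Utreras, 1988; Xiao, 2019; Huang and Su, 2021), and Xiao (2019) gives local limits when there are few knots, so that the estimator resembles a regression spline. For Sobolev kernel ridge regression, Tuo and Zou (2024) prove asymptotic normality and find the order of the variance. All of these limit theorems use deterministic smoothing parameters.

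The case for the Bayesian intervals rests on an approximate argument of Nychka (1988), extended by Marra and Wood (2012). It suggests that coverage is near the nominal level on average across the function, though not at individual points. That REML undersmooths smooth functions goes back to Wahba (1985). This was developed for a single smoothing parameter by Krivobokova (2013) and Szab\'o {\it et al.}\ (2013), and used for univariate confidence bands by Wiesenfarth {\it et al.}\ (2012). Coverage theorems for empirical Bayes credible sets typically inflate the set by a large constant and assume self-similarity or a polished tail (Szab\'o {\it et al.}, 2015; Sniekers and van der Vaart, 2015).

We prove three theorems. Theorem~\ref{thm1} is a central limit theorem for TPS and E-M with explicit bias and variance. Theorem~\ref{thm2} identifies the limit of the REML parameters and shows that the REML fit has a centered normal limit at almost every point. Theorem~\ref{thm3} is an averaged version for general penalties and designs. To our knowledge these are the first such results for multivariate splines with estimated parameters. The reason for the last two is simple to state. REML balances the variance against the \emph{penalty} $J_\lambda(\mu)$, and for a fixed function the squared bias is of smaller order than the penalty. The second fact is the superefficiency phenomenon of Brown {\it et al.}\ (1997); see also Tuo and Zou (2024). We establish it pointwise and for several penalties at once.

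Section~\ref{sec:smoothers} defines the smoothers and the intervals. Section~\ref{sec:asym} gives the equivalent kernel and the central limit theorem. Section~\ref{sec:reml} treats REML, and Section~\ref{sec:general} treats general penalties. Proofs are collected in the two appendices.

\section{The smoothers}\label{sec:smoothers}

\subsection{Thin plate splines and P-splines}

Let $\Omega=[0,1]^d$, let $m>d/2$ be an integer, and put $\nu=d/(2m)<1$. We write $H^m$ for the Sobolev space $H^m(\Omega)$ and $|\nabla^mu|^2=\sum_{|\beta|=m}(m!/\beta!)(\partial^\beta u)^2$.

For TPS, $V$ consists of the functions on $\mathbb R^d$ with square integrable $m$th derivatives, $q=1$, and $J_1(u)=\int_{\mathbb R^d}|\nabla^mu|^2$.

For E-M, $V$ consists of the functions $u=\sum_k\theta_kB_k$ on $\Omega$, where the $B_k$ are tensor-product B-splines of degree $p\ge m$ with equally spaced knots at distance $\delta=1/K$. Here $q=d$ and $J_j(u)=\delta^{d-2m}\sum_k(\Delta_j^m\theta)_k^2$, where $\Delta_j$ differences the coefficients along the $j$th axis. The factor $\delta^{d-2m}$ only rescales $\lambda_j$. For TPS we set $\delta=0$, so that conditions on the knots are void.

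The following notation, in which $c\in(0,\infty)^q$, covers both cases.
\begin{center}
\begin{tabular}{lcccc}
&$D_j$&$\Psi_c(\omega)$&$L_c$&roughness $R_j$ of $\mu\in H^m$\\ \hline
TPS&$\nabla^m$&$c|\omega|^{2m}$&$c(-\Delta)^m$&$\min\{J_1(u):u=\mu\text{ on }\Omega\}$\\
E-M&$\partial_j^m$&$\sum_jc_j\omega_j^{2m}$&$(-1)^m\sum_jc_j\partial_j^{2m}$&$\int_\Omega(\partial_j^m\mu)^2$
\end{tabular}
\end{center}
A bar denotes the geometric mean over $j$, as in $\bar c$ and $\bar R$. We also put
\[
\kappa=(2\pi)^{-d}\int_{\mathbb R^d}\frac{d\omega}{1+\Psi_{(1,\dots,1)}(\omega)} .
\]
For example, $\kappa=1/8$ for TPS with $d=m=2$.

\subsection{REML and standard errors}

This subsection applies to any estimator of the form (\ref{pls}). Let $F_n$ be the empirical distribution of the design, $\langle u,v\rangle_n=\int uv\,dF_n$, and
$a_\lambda(u,v)=\langle u,v\rangle_n+J_\lambda(u,v)$.
Define $r_x\in V$ by $a_\lambda(r_x,v)=v(x)$ for all $v\in V$. Then
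\[
\hat\mu(x)=n^{-1}\sum_ir_x(x_i)y_i ,
\]
and the smoother matrix $S=S_\lambda$ has entries $r_{x_i}(x_k)/n$. Let $\cN$ be the null space of $\sum_jJ_j$, and let $n_0=\dim\cN$. The REML estimate $\hat\lambda$ is any minimizer over $[\lambda_0,n]^q$ of
\begin{equation}\label{gml}
{\rm GML}(\lambda)=(n-n_0)\log W(\lambda)+\Lambda(\lambda),
\end{equation}
where $W=y^T(I-S)y$, $\Lambda=-\log{\det}^+(I-S)$, and $\det^+$ is the product of the nonzero eigenvalues. The lower end $\lambda_0$ is specified in each theorem. The error variance is estimated by $\hat\sigma^2=W(\hat\lambda)/(n-n_0)$. The frequentist and Bayesian standard errors, evaluated at $\hat\lambda$, are given by
\[
s_F^2(x)=\hat\sigma^2\|r_x\|_n^2/n,\qquad s_B^2(x)=\hat\sigma^2r_x(x)/n .
\]
Since $r_x(x)=a_\lambda(r_x,r_x)$, we always have $s_B\ge s_F$. Wahba's interval is $\hat\mu(x)\pm z\,s_B(x)$, with $z$ a normal quantile.

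\section{Asymptotic theory}\label{sec:asym}

In this section and the next, the smoother is TPS or E-M and the design is treated as fixed. We assume the following.
\begin{enumerate}
\item[(D)] There is a distribution $F$ with a continuous positive density $f$ on $\Omega$ such that, when $\Omega$ is divided into $\lfloor(n/\log^2n)^{1/d}\rfloor^d$ congruent cubes $Q$, we have $\max_Q|F_n(Q)/F(Q)-1|\to0$.
\end{enumerate}
Regular grids with comparable side counts satisfy (D). So does almost every i.i.d.\ sample from $F$, by Bernstein's inequality and the Borel--Cantelli lemma.

\begin{prop}\label{prop1}
Assume (D) and the following conditions on a sequence $h=h_n$.
\begin{enumerate}
\item $h\to0$, $nh^d/\log^2n\to\infty$ and $\delta/h\to0$.
\item $\lambda_j/h^{2m}\to c_j\in(0,\infty)$ for each $j$.
\end{enumerate}
For $x\in(0,1)^d$ let
\[
H_x(t)=(2\pi)^{-d}\int\frac{e^{i\omega\cdot t}}{f(x)+\Psi_c(\omega)}\,d\omega .
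\]
Then, uniformly for $x$ in a compact subset of $(0,1)^d$ and $t\in\Omega$,
\[
h^dr_x(t)-H_x\{(t-x)/h\}\to0,\qquad |r_x(t)|\le Ch^{-d}e^{-|t-x|/(Ch)} .
\]
\end{prop}

Call $x\in(0,1)^d$ \emph{regular} for $\mu\in H^m$ if $\int_{|t-x|<\rho}|\nabla^m\mu(t)-b|^2dt=o(\rho^d)$ as $\rho\to0$ for some constant tensor $b$. Almost every point is regular, by Lebesgue's differentiation theorem. If $\mu$ has $m$ continuous derivatives, then every interior point is regular.

\begin{thm}\label{thm1}
Assume (D) and condition 1 of Proposition~\ref{prop1}. Let $\mu\in H^m$. Let the errors be independent, with mean zero, bounded fourth moments and variances $\sigma^2(x_i)$, where $\sigma^2$ is continuous and positive. The smoothing parameters may depend on the data, provided $\lambda_j/h^{2m}\to c_j\in(0,\infty)$ in probability. Then for $x\in(0,1)^d$,
\[
(nh^d)^{1/2}\{\hat\mu(x)-\mu(x)-\beta_n\}\Rightarrow N\{0,v_c(x)\},\qquad
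v_c(x)=(1-\nu)\kappa\,\sigma^2(x)f(x)^{\nu-1}\bar c^{\,-\nu},
\]
where $\beta_n=\langle r_x,\mu\rangle_n-\mu(x)$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\mu$ has $2m$ continuous derivatives near $x$ and, for E-M, $\delta^{p+1}=o(h^{2m})$, then $\beta_n=-h^{2m}\{L_c\mu(x)/f(x)+o_p(1)\}$.
\item[(b)] If $x$ is regular, then $\beta_n=o_p(h^m)$.
\end{enumerate}
\end{thm}

\begin{rem}\rm
In case (a), the choice $h=n^{-1/(4m+d)}$ gives
\[
n^{2m/(4m+d)}\{\hat\mu(x)-\mu(x)\}\Rightarrow N\{-L_c\mu(x)/f(x),\,v_c(x)\}.
\]
This is the optimal rate of Stone (1980). No derivative of $f$ enters the bias.
\end{rem}

\begin{rem}\rm
There is no upper limit on the number of knots. For bivariate cubic P-splines with second differences, the limit above requires only $K/n^{1/10}\to\infty$. The corresponding theorem of Xiao, Li and Ruppert (2013) for the sandwich smoother assumes $K\asymp n^\tau$ with $\tau>3/10$.
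\end{rem}

\section{Estimated smoothing parameters}\label{sec:reml}

We now choose $\lambda$ by REML with $\lambda_0=n^{1/2-1/\nu}$. This lower end allows fits with degrees of freedom of order up to $n^{1-\nu/2}$, polynomially more than will be selected.

\begin{thm}\label{thm2}
Assume (D) and the following conditions.
\begin{enumerate}
\item $\mu\in H^m$, and $R_j>0$ for every $j$.
\item The errors are i.i.d.\ with mean zero, variance $\sigma^2>0$ and finite fourth moment.
\item For E-M, $K/n^{1/(2m+d)}\to\infty$.
\end{enumerate}
Then $\hat\sigma^2\to\sigma^2$ and
\[
n^{2m/(2m+d)}\hat\lambda_j\to c_j^*=\frac{\bar R}{R_j}\left\{\frac{(1-\nu)\kappa\,\sigma^2\int_\Omega f^\nu}{q\bar R}\right\}^{1/(1+\nu)}
\]
in probability. At every regular point $x$, and so at almost every point,
\begin{equation}\label{clt}
n^{m/(2m+d)}\{\hat\mu(x)-\mu(x)\}\Rightarrow N\{0,v_{c^*}(x)\}.
\end{equation}
At the same points, with $\Phi$ the standard normal distribution function,
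\begin{align*}
P\{|\hat\mu(x)-\mu(x)|\le z\,s_F(x)\}&\to2\Phi(z)-1,\\
P\{|\hat\mu(x)-\mu(x)|\le z\,s_B(x)\}&\to2\Phi\{z(1-\nu)^{-1/2}\}-1 .
\end{align*}
\end{thm}

\begin{rem}\rm
The limiting coverage does not depend on $\mu$, $f$ or $x$, and it is the same for TPS and E-M. With $m=2$, a nominal $95\%$ Bayesian interval has limiting coverage $97.6\%$ for $d=1$ and $99.4\%$ for $d=2$. Multiplying its length by $(1-\nu)^{1/2}$ makes it asymptotically exact.
\end{rem}

\begin{rem}\rm
The rate in (\ref{clt}) is the optimal one for functions with $m$ derivatives. REML does not profit from additional smoothness, and this is the price of the centered limit. The intervals are still shorter, by a power of $n$, than those of length $n^{-1/2+d/(4m)}$ obtained by Tuo and Zou (2024) from a deterministic choice of $\lambda$. Theirs apply at every interior point, and ours at regular points.
\end{rem}

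\begin{rem}\rm
Theorem~\ref{thm2} concerns a fixed $\mu$. Coverage is not claimed uniformly over a smoothness class, where adaptive intervals face the obstruction of Low (1997). Nor is anything claimed for functions of infinite roughness. These include draws from the prior, the setting of the negative results of Cox (1993). Selection by generalized cross validation is covered only insofar as it meets the hypothesis of Theorem~\ref{thm1}.
\end{rem}

\section{General penalties and designs}\label{sec:general}

We return to the general estimator (\ref{pls}), with a fixed space $V$ and REML with $\lambda_0=1/n$. Write $T_1=\tr S$, $T_2=\tr S^2$ and $\ell_n=(\log n)^q$. Let $w_i=(S^2)_{ii}/T_2$ be the share of the $i$th design point in the total variance. In matrix expressions, $\mu$ stands for the vector of values $\mu(x_i)$.

\begin{thm}\label{thm3}
Assume the following conditions.
\begin{enumerate}
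\item $V$ is a separable Hilbert space of functions on a measurable space, with a bounded measurable reproducing kernel. The $J_j$ are bounded nonnegative quadratic forms, $n_0<\infty$, and $\sum_jJ_j$ is equivalent to $\|\cdot\|_V^2$ on $\cN^\perp$.
\item The $x_i$ are i.i.d.\ from a distribution $F$, and no nonzero element of $\cN$ vanishes $F$-almost everywhere. The errors are as in Theorem~\ref{thm2} and are independent of the design.
\item $\mu\in V$, and $J_j(\mu)\le\liminf_kJ_j(u_k)$ for each $j$ whenever $u_k\in V$ tends to $\mu$ in $L^2(F)$.
\end{enumerate}
Then, with all quantities evaluated at $\hat\lambda$, $\hat\sigma^2\to\sigma^2$ in probability and
\[
|(I-S)\mu|^2=o_p(T_2+\ell_n).
\]
If $T_2/\ell_n\to\infty$ in probability, then
\begin{equation}\label{calib}
\frac{\sum_i\{\hat\mu(x_i)-\mu(x_i)\}^2}{\sum_is_F^2(x_i)}\to1
\end{equation}
in probability. If in addition the errors are normal, then for every measurable set $U$,
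\begin{equation}\label{acp}
\sum_{i:\,x_i\in U}w_i\Big[1\{|\hat\mu(x_i)-\mu(x_i)|\le z\,s_F(x_i)\}-\{2\Phi(z)-1\}\Big]\to0
\end{equation}
in probability.
\end{thm}

\begin{rem}\rm
Since $s_B\ge s_F$, the weighted average coverage of Wahba's intervals is asymptotically at least nominal, over the whole domain and over any region of non-negligible weight. Nothing is assumed about the eigenvalues or eigenfunctions of the kernel. The hypothesis on $T_2$ excludes only nearly parametric fits, and $T_2$ is observable.
\end{rem}

\begin{rem}\rm
For a single penalty, condition 3 costs nothing beyond $\mu\in V$. Replace $\mu$ by the element of least penalty that equals it $F$-almost everywhere, and use weak compactness in $V$. The theorem therefore covers Gaussian process regression with any bounded kernel and an estimated scale, under any design. For several penalties, condition 3 holds when $F$ has a density bounded below on a cube and each $J_j$ is a sum of integrals over the cube of squared partial derivatives. Indeed, convergence in $L^2(F)$ then implies convergence in the sense of distributions. This covers additive and tensor-product smoothing splines with such penalties.
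\end{rem}

\appendix
\section{Appendix: The restricted likelihood}

Throughout the proofs, $C$ denotes positive constants that do not depend on $n$. In all our settings $a_\lambda$ is a complete inner product on $V$ for large $n$, with probability tending to one in the case of Theorem~\ref{thm3}.

The matrix $S$ has $n_0$ eigenvalues equal to one. The others are $s_k=\gamma_k/(1+\gamma_k)$, where $\gamma_1\ge\gamma_2\ge\cdots$ are the squared singular values of evaluation at the design, viewed as a map from $(V/\cN,J_\lambda^{1/2})$ to $(\mathbb R^n/\cN,\|\cdot\|_n)$. Each $\gamma_k$ is nonincreasing in each $\lambda_j$, and $\gamma_k(t\lambda)=\gamma_k(\lambda)/t$. Hence $\Lambda=\sum_k\log(1+\gamma_k)=G+T_1-n_0$, where
\begin{equation}\label{G}
G(\lambda)=\sum_k\{-\log(1-s_k)-s_k\}=\int_1^\infty\{T_2(t\lambda)-n_0\}\frac{dt}t\ \ge\ \frac{T_2(\lambda)-n_0}2 .
\end{equation}
The functions $G$, $T_1$, $T_2$ and $\Lambda$ are nonincreasing in each $\lambda_j$.

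Let $u_\lambda$ be the fit to the noiseless data $\mu$, and put
\begin{equation}\label{A}
A(\lambda)=\mu^T(I-S)\mu=n\min_{u\in V}\{\|\mu-u\|_n^2+J_\lambda(u)\}=|(I-S)\mu|^2+nJ_\lambda(u_\lambda).
\end{equation}
Then $A$ is nondecreasing in each $\lambda_j$, and $A\le n\sup\mu^2$. We have
\begin{equation}\label{W}
W=|\epsilon|^2+A-\sigma^2T_1+Z,\qquad Z=2\epsilon^T(I-S)\mu-(\epsilon^TS\epsilon-\sigma^2T_1).
\end{equation}

Fix $\lambda$, and give $V$ the inner product $a_\lambda$. Define $\Gamma_j$ by $a_\lambda(\Gamma_ju,v)=\lambda_jJ_j(u,v)$, so that $0\preceq\Gamma_j\preceq I$. Let $\cE:V\to(\mathbb R^n,\|\cdot\|_n)$ be evaluation, so that $\|\cE\|\le1$, $S=\cE\cE^*$ and $u_\lambda=\cE^*\mu$. Replacing each $\lambda_j$ by $\lambda_je^{\tau_j}$ replaces $S$ by $\cE\,\Xi(\tau)\cE^*$ and $r_x$ by $\Xi(\tau)r_x$, where
\begin{equation}\label{Xi}
\Xi(\tau)=\Big\{I+\sum_j(e^{\tau_j}-1)\Gamma_j\Big\}^{-1}.
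\end{equation}

\begin{lem}\label{lem1}
Let the errors be as in Theorem~\ref{thm2}, and fix $a>0$. Uniformly in the design and in $\lambda\in[n^{-a},n^a]^q$,
\[
|Z|+\big||S\epsilon|^2-\sigma^2T_2\big|\le O_p(\ell_n^{1/2})\,(1+A+T_2)^{1/2}.
\]
\end{lem}
{\it Proof of Lemma~\ref{lem1}:} By (\ref{Xi}), a partial derivative of $S$ in the variables $\log\lambda_j$ is a finite sum of terms $\pm\cE\Gamma_{j_1}\cdots\Gamma_{j_k}\cE^*$. Such a term has Frobenius norm at most $\{\tr(\cE^*\cE)^2\}^{1/2}=T_2^{1/2}$. Applied to $\mu$, it gives a vector of squared length at most
\[
n\,a_\lambda(\Gamma_{j_k}u_\lambda,\Gamma_{j_k}u_\lambda)\le nJ_\lambda(u_\lambda)\le A .
\]
Also $|(I-S)\mu|^2\le A$, and ${\rm var}(\epsilon^TM\epsilon)\le C\|M\|_F^2$ for every matrix $M$. So if $Y$ is either of the two centered variables in the lemma, then $Y$ and its derivatives of order at most $q$ have second moments at most $C(A+T_2)$.

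On a unit cube in $\log\lambda$, the supremum of $|Y|$ is at most the sum of the integrals of $|\partial_BY|$ over the subsets $B$ of the $q$ variables. On such a cube $A$ and $T_2$ vary by bounded factors. Thus $\sup Y^2/(1+A+T_2)$ has bounded expectation on each cube, and $O(\ell_n)$ cubes cover the range. \hfill$\Box$

\section{Appendix: Proofs of the theorems}

\subsection{Local estimates}

We first localize the E-M penalty. We have $D_ju=\sum_kd_k(u)\tilde B_k$, where $d_k(u)=\delta^{-m}(\Delta_j^m\theta)_k$ and the $\tilde B_k$ are tensor-product B-splines of degree $p-m$ in the $j$th variable. For a knot cell $Q$ put
\[
J_{j,Q}(u,v)=\delta^d\sum_kd_k(u)d_k(v)\int_Q\tilde B_k\Big/\int_\Omega\tilde B_k .
\]
Then $J_j=\sum_QJ_{j,Q}$. Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$. Jensen's inequality and the local linear independence of B-splines give
\begin{equation}\label{P1}
\|D_ju\|_Q^2\le J_{j,Q}(u)\le C\|D_ju\|_Q^2 .
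\end{equation}
Suppose $Q$ is at distance at least $p\delta$ from $\partial\Omega$. If $D_jv$ is constant on $Q$, then $J_{j,Q}(u,v)=\int_QD_ju\,D_jv$. Since $V$ contains the polynomials of degree $m$, it follows for all $u,v\in V$ that
\begin{equation}\label{P2}
\Big|J_{j,Q}(u,v)-\int_QD_ju\,D_jv\Big|\le C\|D_ju\|_Q\inf_{b\in\mathbb R}\|D_jv-b\|_Q .
\end{equation}

Next we define a quasi-interpolant $\cI$. To obtain the coefficient of $B_k$ in $\cI\phi$, project $\phi$ in $L^2$ onto the tensor-product polynomials of degree $p$ on one cell in the support of $B_k$, and take the coefficient of $B_k$ there. For all $B_k$ supported in $\Omega$, the cell is chosen in the same relative position. Let $Q^*$ be the union of the cells within $p$ steps of $Q$. If $\phi=u\in V$ on $Q^*$, then $\cI\phi=u$ on $Q$. Boundedness of $\cI$ and polynomial reproduction give the standard estimates
\begin{gather}
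\sup_Q|\cI\phi|\le C\sup_{Q^*}|\phi|,\qquad
\|\nabla^m\cI\phi\|_Q+\delta^{d/2-m}\sup_Q|\phi-\cI\phi|\le C\|\nabla^m\phi\|_{Q^*},\label{I1}\\
\sup_Q|\nabla^i(\phi-\cI\phi)|\le C\delta^{k-i}\sup_{Q^*}|\nabla^k\phi|,\qquad i\le m,\quad i\le k\le p+1.\label{I2}
\end{gather}
By (D), every cube of side comparable to $h$ has $F_n$-mass at most $Ch^d$. So if $U$ is $\Omega$ or a union of such cubes, and $U^+$ is its $h$-neighborhood in $\Omega$, then (\ref{I1}) gives
\begin{equation}\label{I3}
\int_U(\phi-\cI\phi)^2dF_n\le Ch^d\delta^{2m-d}\|\nabla^m\phi\|_{U^+}^2 .
\end{equation}

For TPS, let $J_{1,Q}$ be the integral over $Q$ and let $\cI$ be the identity, after extending functions in $H^m$ to $V$ with minimal penalty. The corresponding statements are then trivial. For both smoothers, $a_U$ denotes the part of $a_\lambda$ carried by a set $U$, and $|u|_U^2=\sum_j\|D_ju\|_U^2$.

The space $\cN$ consists of the polynomials of total degree less than $m$ for TPS, and of degree less than $m$ in each variable for E-M. We use the Bramble--Hilbert inequality in the form of Dupont and Scott (1980). If $\Pi$ is the $L^2$ projection onto $\cN$ on the unit cube, then $\|u-\Pi u\|_{H^m}\le C|u|_\Omega$. Since $m>d/2$, the same bound holds for $\sup|u-\Pi u|$.

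\begin{lem}\label{lem2}
Assume (D), and let $nt_n^d/\log^2n\to\infty$. For large $n$, every cube $Q\subset\Omega$ of side $t\ge t_n$ and every $u\in H^m(Q)$ satisfy
\[
t^d\sup_Qu^2+\sum_{i\le m}t^{2i}\|\nabla^iu\|_Q^2\le C\Big(\int_Qu^2dF_n+t^{2m}|u|_Q^2\Big).
\]
\end{lem}
{\it Proof of Lemma~\ref{lem2}:} Rescale $Q$ to the unit cube, and divide $F_n$ by $t^d$. By (D) the resulting measure has bounded mass. It also has mass bounded below on each piece of any fixed partition into subcubes. If the partition is fine enough, the $L^2$ norm for this measure dominates a multiple of the supremum norm on $\cN$. Apply this to $\Pi u$, and apply the Bramble--Hilbert inequality to $u-\Pi u$. \hfill$\Box$

\medskip
{\it Proof of Proposition~\ref{prop1}:} Write $r=r_x$. By Lemma~\ref{lem2} and (\ref{P1}), $a_\lambda(r,r)=r(x)\le Ch^{-d/2}a_\lambda(r,r)^{1/2}$. Hence
\begin{equation}\label{energy}
a_\lambda(r,r)\le Ch^{-d}\qquad\text{for all }x\in\Omega .
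\end{equation}

We prove decay by the cutoff method that Matveev introduced for spline interpolation; see Hangelbroek {\it et al.}\ (2010). Take a grid of cubes with side in $[h,2h]$, aligned with the knots. Let $Q_k$ be the union of the $(2k+1)^d$ grid cubes centered on the one containing $x$. Then $Q_k\subset\Omega$ for $k\le k_n+5$, where $k_n\ge1/(Ch)$. Let $e_k$ be the part of $a_\lambda(r,r)$ carried by the complement of $Q_k$.

For $1\le k\le k_n$, choose a smooth $\eta$ that is 0 on $Q_{k+1}$ and 1 off $Q_{k+2}$, with $|\nabla^i\eta|\le Ch^{-i}$. Since $\delta/h\to0$, the function $v=\cI(\eta r)$ is 0 on $Q_k$ and equals $r$ off $Q_{k+3}$. With $U=Q_{k+3}\setminus Q_k$ we get
\[
0=v(x)=a_\lambda(r,v)=e_{k+3}+a_U(r,v).
\]
By (\ref{P1}), (\ref{I1}), the Leibniz rule and Lemma~\ref{lem2} on each grid cube, $a_U(v,v)\le C(e_{k-1}-e_{k+4})$. The Cauchy--Schwarz inequality now gives $e_{k+4}\le C(e_{k-1}-e_{k+4})$. Iterating and using (\ref{energy}),
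\begin{equation}\label{decay}
e_k\le Ch^{-d}e^{-k/C},\qquad k\le k_n .
\end{equation}
Lemma~\ref{lem2} turns this into the stated bound on $|r(t)|$.

For the limit, let $x=x_{(n)}$ tend to an interior point $x_0$, and put $g_n(t)=h^dr(x+ht)$. By (\ref{energy}) and Lemma~\ref{lem2}, the $H^m$ norm of $g_n$ on any fixed ball is eventually bounded by a constant independent of the ball. Along a subsequence, $g_n$ therefore converges to some $g\in H^m(\mathbb R^d)$, locally uniformly and weakly in $H^m$ of each ball.

Let $\phi\in C_c^\infty(\mathbb R^d)$ and $v_n=\cI[\phi\{(\cdot-x)/h\}]$. Consider the identity $a_\lambda(r,v_n)=v_n(x)$. By (\ref{I2}), its right side tends to $\phi(0)$. By (D), $\langle r,v_n\rangle_n\to f(x_0)\int g\phi$. By (\ref{P2}), (\ref{I2}) and (\ref{energy}),
\[
\lambda_jJ_j(r,v_n)=\lambda_jh^{-2m}\int D_jg_n\cdot D_j\phi+O(\delta/h).
\]
Thus $\{f(x_0)+L_c\}g$ is the Dirac mass at 0, and $g=H_{x_0}$. The limit does not depend on the subsequence. Together with the exponential bound, this gives the uniform convergence. \hfill$\Box$

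\subsection{The central limit theorem}

{\it Proof of Theorem~\ref{thm1}:} First let $\lambda$ be deterministic. Since $\Psi_c$ is homogeneous of degree $2m$, a change of variables and two beta integrals give
\begin{equation}\label{Hint}
H_x(0)=\kappa f(x)^{\nu-1}\bar c^{\,-\nu},\qquad f(x)\int H_x^2=(1-\nu)H_x(0),\qquad \int H_x=1/f(x).
\end{equation}
Let $\xi=n^{-1}\sum_ir(x_i)\epsilon_i$. Proposition~\ref{prop1} and (D) give $nh^d{\rm var}(\xi)\to\sigma^2(x)f(x)\int H_x^2=v_c(x)$. The largest weight is $O\{(nh^d)^{-1}\}$, which is of smaller order than the standard deviation. Lyapunov's theorem therefore applies to $\xi$.

For $\phi\in H^m$ put $\beta(\phi)=\langle r,\phi\rangle_n-\phi(x)$. The definition of $r$ gives
\begin{equation}\label{bias}
\beta(\phi)=\langle r,\phi-\cI\phi\rangle_n+(\cI\phi-\phi)(x)-J_\lambda(r,\cI\phi).
\end{equation}
Split the first and last terms over $Q_0$, the shells $Q_{k+1}\setminus Q_k$, and the remaining exterior. The Cauchy--Schwarz inequality with (\ref{P1}), (\ref{I1}), (\ref{I3}) and (\ref{decay}) yields
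\begin{equation}\label{bias2}
|\beta(\phi)|\le Ch^{m-d/2}\Big\{\sum_{k\le k_n}e^{-k/C}\|\nabla^m\phi\|_{Q_k}+e^{-k_n/C}\|\phi\|_{H^m}\Big\}.
\end{equation}
In particular, $\beta(\phi)$ is exponentially small in $1/h$ if $\phi$ vanishes near $x$.

Now let $\phi\in C^{2m}$ have compact support in $(0,1)^d$. Since $\int|r|\,dF_n\le C$, (\ref{I2}) shows that the first two terms of (\ref{bias}) are $O(\delta^{\min(p+1,2m)})$. For TPS, integration by parts gives $J_\lambda(r,\phi)=\int rL_\lambda\phi$.

For E-M we sum by parts. This writes $J_j(r,\cI\phi)$ as $(-1)^m\delta^d\sum_k\theta_k(r)\psi_k$, where $\psi_k$ is the centered $2m$th difference quotient, along axis $j$, of the coefficients of $\cI\phi$. These coefficients are translates of one bounded local functional that maps constants to themselves. Hence $\psi_k=\partial_j^{2m}\phi+o(1)$ on the support of $B_k$, uniformly in $k$. Also $\delta^d\sum_k|\theta_k(r)|\le C\int_\Omega|r|\le C$. Therefore $J_j(r,\cI\phi)=(-1)^m\int r\,\partial_j^{2m}\phi+o(1)$.

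For both smoothers, Proposition~\ref{prop1} and (\ref{Hint}) now give
\begin{equation}\label{bias3}
\beta(\phi)=-h^{2m}\{L_c\phi(x)/f(x)+o(1)\}+O(\delta^{\min(p+1,2m)}).
\end{equation}
Part (a) follows on writing $\mu=\chi\mu+(1-\chi)\mu$, with $\chi$ a smooth cutoff equal to one near $x$.

For part (b), choose a smooth compactly supported $\phi$ with $\nabla^m\phi=b$ near $x$. By (\ref{bias3}), $\beta(\phi)=O(h^{2m}+\delta^{m+1})=o(h^m)$. Regularity of $x$ gives
\[
\|\nabla^m(\mu-\phi)\|_{Q_k}\le\{(k+1)h\}^{d/2}\,\varepsilon\{(k+1)h\},
\]
where $\varepsilon$ is bounded and tends to zero at the origin. Dominated convergence in (\ref{bias2}) then gives $\beta(\mu-\phi)=o(h^m)$.

Finally, let $\lambda$ be random. The statements about $\beta_n$ hold along every deterministic sequence with $\lambda/h^{2m}\to c$, so they hold in probability. Let $\xi(\tau)$ be the noise term at the parameters $c_jh^{2m}e^{\tau_j}$. By (\ref{Xi}) and (\ref{energy}), each derivative of $\xi(\tau)$ has second moment $O\{(nh^d)^{-1}\}$, uniformly on $[-1,1]^q$. Sobolev's inequality in $\tau$ gives $\sup|\nabla\xi|=O_p\{(nh^d)^{-1/2}\}$. So replacing $\tau=0$ by a random $\tau=o_p(1)$ does not change the limit. \hfill$\Box$

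\subsection{REML for thin plate splines and P-splines}

In this subsection $h=n^{-1/(2m+d)}$ and $N=h^{-d}=nh^{2m}$. Since $\nu<1$, we have $\lambda_0=o(h^{2m})$.

\begin{lem}\label{lem3}
Under the conditions of Theorem~\ref{thm2}, the following hold.
\begin{enumerate}
\item[(i)] Uniformly on $[\lambda_0,n]^q$, $T_1=o(n)$ and $T_1^2/n=o(T_2+N)$.
\item[(ii)] If $\lambda\in[\lambda_0,n]^q$ and $A(\lambda)=o(n)$, then $A(\lambda)\ge\{1-o(1)\}\,n\sum_j\lambda_jR_j$.
\item[(iii)] Uniformly for $c$ in a compact subset of $(0,\infty)^q$,
\[
\frac{A(ch^{2m})}N\to\sum_jc_jR_j,\qquad \frac{G(ch^{2m})}N\to\frac{(1-\nu)\kappa}{\nu}\,\bar c^{\,-\nu}\int_\Omega f^\nu .
\]
\end{enumerate}
\end{lem}
{\it Proof of Lemma~\ref{lem3}:} We bound the eigenvalues by piecewise polynomial approximation, following Birman and Solomjak (1967). Divide $\Omega$ into $M$ congruent cubes, and let $\Pi_M$ project onto $\cN$ on each of them. With $\lambda_*=\min_j\lambda_j$, the Bramble--Hilbert inequality gives
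\[
\sup_\Omega|u-\Pi_Mu|^2\le CM^{1-1/\nu}J_\lambda(u)/\lambda_* .
\]
The evaluation map that defines the $\gamma_k$ is thus within squared Hilbert--Schmidt distance $CM^{1-1/\nu}/\lambda_*$ of a map of rank at most $n_0(M-1)$. This bounds $\sum_{k>n_0(M-1)}\gamma_k$. Monotonicity of the $\gamma_k$ and summation then give
\begin{equation}\label{eig}
\gamma_k\le Ck^{-1/\nu}/\lambda_*,\qquad \max(T_1-n_0,G)\le\Lambda\le C\lambda_*^{-\nu}.
\end{equation}

(i) We have $T_1\le Cn^{1-\nu/2}$ by (\ref{eig}). For fixed $\eta>0$, apply the Cauchy--Schwarz inequality to the $\eta n$ largest eigenvalues and (\ref{eig}) to the others. This gives $T_1\le(\eta nT_2)^{1/2}+C_\eta n^{1/2}$, which proves the second claim.

(ii) Apply Lemma~\ref{lem2} to $\mu-u_\lambda$ on cubes of side comparable to $\lambda_0^{1/(2m)}$, and sum. This is allowed because $n\lambda_0^\nu=n^{\nu/2}$. We obtain
\[
\|\mu-u_\lambda\|_\Omega^2\le C\{A(\lambda)/n+\lambda_0\}\to0 .
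\]
Weak lower semicontinuity and (\ref{P1}) give $\liminf J_j(u_\lambda)\ge R_j$. For TPS this holds because every weak limit point of $u_\lambda$ is an extension of $\mu$. Now use (\ref{A}) and $R_j>0$.

(iii) By monotonicity and continuity of the limits, it suffices to fix $c$. Take $u=\cI\mu$ in (\ref{A}). By (\ref{I3}), $\|\mu-\cI\mu\|_n^2=o(h^{2m})$. Also $J_j(\cI\mu)\to R_j$. This is trivial for TPS. For E-M and smooth $\mu$ it follows from (\ref{P2}) and (\ref{I2}), the cells near $\partial\Omega$ contributing $O(\delta)$. It extends to $H^m$ by density, because $J_j(\cI\phi)\le C\|\phi\|_{H^m}^2$. This proves the upper bound for $A$, and (ii) gives the lower bound.

Next, $T_2=\int\|r_x\|_n^2\,dF_n(x)$. Use Proposition~\ref{prop1} and (\ref{Hint}) in the interior, and (\ref{energy}) near the boundary. They give
\[
T_2(ch^{2m})/N\to(1-\nu)\kappa\,\bar c^{\,-\nu}\int f^\nu .
\]
Insert this in (\ref{G}) for $1\le t\le t_0$, using bounded convergence. The rest of the integral equals $G(t_0ch^{2m})$, which is at most $Ct_0^{-\nu}N$ by (\ref{eig}). Let $t_0\to\infty$. \hfill$\Box$

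\medskip
{\it Proof of Theorem~\ref{thm2}:} The estimates below are uniform on $[\lambda_0,n]^q$. Put $b_1=A/|\epsilon|^2$ and $b_2=(Z-\sigma^2T_1)/|\epsilon|^2$. Then $b_1=O_p(1)$, and $b_2=o_p(1)$ by Lemmas~\ref{lem1} and~\ref{lem3}(i). By (\ref{W}),
\[
\log(W/|\epsilon|^2)=\log(1+b_1)+b_2+O(b_1|b_2|+b_2^2).
\]
We have $|\epsilon|^2/n=\sigma^2+O_p(n^{-1/2})$ and $T_1\le(nT_2)^{1/2}$. Therefore
\[
nb_2+T_1=O_p(|Z|+T_2^{1/2}),\qquad nb_1|b_2|=o_p(A),\qquad nb_2^2=O_p\{(Z^2+T_1^2)/n\}.
\]
Each of these is $o_p(A+G+N)$, by Lemmas~\ref{lem1} and~\ref{lem3}(i), (\ref{G}) and $\ell_n=o(N)$. Since $\Lambda=G+T_1-n_0$,
\begin{equation}\label{exp}
{\rm GML}(\lambda)-(n-n_0)\log|\epsilon|^2=n\log\Big(1+\frac A{n\sigma^2}\Big)+G+o_p(A+G+N).
\end{equation}
The first term on the right is at least $A/C$, because $A=O(n)$. Compare $\hat\lambda$ with $\lambda_j=h^{2m}$ and use Lemma~\ref{lem3}(iii). This gives $A(\hat\lambda)+G(\hat\lambda)\le CN$ with probability tending to one.

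On that event, Lemma~\ref{lem3}(ii) gives $\hat\lambda_j\le C_1h^{2m}$ for all $j$ and some constant $C_1$. Suppose some $\hat\lambda_k\le\eta h^{2m}$. By monotonicity $G(\hat\lambda)\ge G(ch^{2m})$, where $c_k=\eta$ and the other $c_j$ equal $C_1$. For small $\eta$ this exceeds $CN$, by Lemma~\ref{lem3}(iii). So $\hat\lambda/h^{2m}$ lies in a fixed compact subset of $(0,\infty)^q$ with probability tending to one.

On compact sets, the right side of (\ref{exp}) divided by $N$ converges uniformly in probability to
\[
\sigma^{-2}\sum_jc_jR_j+\frac{(1-\nu)\kappa}\nu\,\bar c^{\,-\nu}\int f^\nu .
\]
This function is strictly convex in $\log c$. Its stationarity equations are
\[
c_jR_j=q^{-1}(1-\nu)\kappa\,\sigma^2\,\bar c^{\,-\nu}\int f^\nu,\qquad 1\le j\le q,
\]
and their solution is $c^*$. Hence $\hat\lambda/h^{2m}\to c^*$ in probability, and (\ref{W}) gives $\hat\sigma^2\to\sigma^2$.

Since $(nh^d)^{1/2}=h^{-m}$, Theorem~\ref{thm1}(b) gives (\ref{clt}). By Proposition~\ref{prop1} and (\ref{Hint}), $nh^ds_F^2(x)\to v_{c^*}(x)$ and $nh^ds_B^2(x)\to v_{c^*}(x)/(1-\nu)$ in probability. The coverage statements follow. \hfill$\Box$

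\subsection{General penalties}

{\it Proof of Theorem~\ref{thm3}:} Let $k_x\in V$ represent evaluation at $x$. Conditions 1 and 2 and the law of large numbers on $\cN$ show that, with probability tending to one,
\begin{equation}\label{coer}
\|u\|_V^2\le C\Big\{\|u\|_n^2+\sum_jJ_j(u)\Big\}\qquad\text{for all }u\in V.
\end{equation}

{\it Step 1: consistency.} Let $\lambda^0=(1/n,\dots,1/n)$. Let $P_M$ project onto the first $M$ vectors of an orthonormal basis of $V$. By condition 1, $\gamma_1(\lambda^0)\le Cn$ and
\[
\sum_{k>M}\gamma_k(\lambda^0)\le C\sum_i\|(I-P_M)k_{x_i}\|_V^2 .
\]
Hence
\[
\E\Lambda(\lambda^0)\le M\log(1+Cn)+Cn\,\E\|(I-P_M)k_{x_1}\|_V^2 .
\]
The last expectation tends to zero as $M\to\infty$, so $\Lambda(\lambda^0)=o_p(n)$. By monotonicity, $T_1=o_p(n)$ uniformly on $[1/n,n]^q$. Then (\ref{W}) and Lemma~\ref{lem1} give $W=n\sigma^2+A+o_p(n)$ uniformly.

Put $A^*(\lambda)=nJ_\lambda(\mu)$, so that $A\le A^*$ and $A(\lambda^0)=O(1)$. The inequality ${\rm GML}(\hat\lambda)\le{\rm GML}(\lambda^0)$ now forces $A(\hat\lambda)=o_p(n)$. Consequently $\hat\sigma^2\to\sigma^2$. From here on, quantities without an argument are evaluated at $\hat\lambda$.

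{\it Step 2: the squared bias is of smaller order than the penalty.} Let $u=u_{\hat\lambda}$. By (\ref{A}) and $\hat\lambda_j\ge1/n$, we have $\|u-\mu\|_n=o_p(1)$ and $\sum_jJ_j(u)\le A=o_p(n)$. So $\|u-\mu\|_V=o_p(n^{1/2})$ by (\ref{coer}). For fixed $g\in L^2(F)$, the element $\int g(x)k_x\,d(F-F_n)(x)$ of $V$ has norm $O_p(n^{-1/2})$. Therefore
\[
\Big|\int(u-\mu)g\,dF\Big|\le\|u-\mu\|_n\|g\|_n+O_p(n^{-1/2})\|u-\mu\|_V=o_p(1).
\]

Let $0<t<J_j(\mu)^{1/2}$. By condition 3, $\mu$ lies outside the $L^2(F)$ closure of the symmetric convex set $\{v\in V:J_j(v)\le t^2\}$. The Hahn--Banach theorem gives $g\in L^2(F)$ with $\int\mu g\,dF\ge t$ and $|\int vg\,dF|\le J_j(v)^{1/2}$ for all $v\in V$. Hence $J_j(u)^{1/2}\ge t-o_p(1)$.

As $t$ is arbitrary, $J_j(u)\ge\{1-o_p(1)\}J_j(\mu)$ for every $j$. This is trivial when $J_j(\mu)=0$. Summing over $j$ gives $nJ_{\hat\lambda}(u)\ge\{1-o_p(1)\}A^*$. By (\ref{A}) and $A\le A^*$,
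\begin{equation}\label{small}
A=\{1-o_p(1)\}A^*,\qquad |(I-S)\mu|^2=o_p(1)\,A^* .
\end{equation}

{\it Step 3: REML keeps the penalty within a multiple of the variance.} Let $\lambda'_j=\max(\hat\lambda_j/2,1/n)$. The pair $(\hat\lambda,\hat\sigma^2)$ minimizes $W(\lambda)/s+\Lambda(\lambda)+(n-n_0)\log s$ over $(\lambda,s)$. So $W-W(\lambda')\le\hat\sigma^2\{\Lambda(\lambda')-\Lambda\}$. By (\ref{W}) this reads
\[
A-A(\lambda')\le\hat\sigma^2\{G(\lambda')-G\}+(\hat\sigma^2-\sigma^2)\{T_1(\lambda')-T_1\}+Z(\lambda')-Z .
\]
We have $A(\lambda')\le A^*(\lambda')\le A^*/2+O(1)$. By (\ref{small}), the left side is therefore at least $\{1/2-o_p(1)\}A^*-O(1)$.

Halving $\lambda$ at most doubles each $s_k$. Thus $0\le T_1(\lambda')-T_1\le T_1$ and $T_2(\lambda')\le4T_2$, and (\ref{G}) gives $G(\lambda')-G\le3T_2$. By (\ref{W}),
\[
\hat\sigma^2-\sigma^2\le O_p(n^{-1/2})+C(A+|Z|)/n .
\]
Since $T_1\le(nT_2)^{1/2}$ and $T_1=o_p(n)$, the middle term on the right side is at most $O_p(T_2^{1/2})+o_p(A+|Z|)$. Lemma~\ref{lem1} now gives
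\[
\{1/2-o_p(1)\}A^*\le O_p(1+T_2)+O_p(\ell_n^{1/2})(1+A^*+T_2)^{1/2}.
\]
Hence $A^*=O_p(T_2+\ell_n)$, and (\ref{small}) proves the bias bound.

If $T_2/\ell_n\to\infty$, Lemma~\ref{lem1} also gives $|S\epsilon|^2=\sigma^2T_2\{1+o_p(1)\}$. The error vector is $S\epsilon-(I-S)\mu$, and $\sum_is_F^2(x_i)=\hat\sigma^2T_2$. This proves (\ref{calib}).

{\it Step 4: coverage.} Let the errors be normal, and condition on the design. For fixed $\lambda$ put $\rho_i=(S^2)_{ii}^{1/2}$ and $\zeta_i=(S\epsilon)_i/(\sigma\rho_i)$, omitting indices with $\rho_i=0$, which have zero weight. Each $\zeta_i$ is standard normal. For a bounded Lipschitz function $\varphi$, let
\[
Y(\lambda)=T_2^{-1}\sum_{i:\,x_i\in U}\rho_i^2\{\varphi(\zeta_i)-\E\varphi(\zeta_i)\}.
\]
By the Cauchy--Schwarz inequality and $\|S\|\le1$, $Y(\lambda)$ is Lipschitz in $\epsilon$ with constant $CT_2^{-1/2}$. Gaussian concentration gives $P\{|Y(\lambda)|>\eta\}\le2\exp(-\eta^2T_2/C)$.

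Take a net of mesh $n^{-3}$ in $\log\lambda$; it has $n^{O(q)}$ points. If $M$ is large, then with probability tending to one $|Y|\le\eta$ at all net points where $T_2\ge M\log n$. Moving to the nearest net point changes $S$ by $O(n^{-3})$ in operator norm, by (\ref{Xi}). The map $(\rho,t)\mapsto\rho^2\varphi(t/\rho)$ has gradient bounded by $C(\rho+|t|)$. So where $T_2\ge1$, this move changes $Y$ by $O_p(1/n)$. Since $T_2(\hat\lambda)/\log n\to\infty$, we conclude that $Y(\hat\lambda)\to0$ in probability.

Finally, the indices with $|\{(I-S)\mu\}_i|>\eta\rho_i$ have total weight at most $|(I-S)\mu|^2/(\eta^2T_2)=o_p(1)$. Bound the indicator of $[-z,z]$ above and below by Lipschitz functions, and use $s_F(x_i)=\hat\sigma\rho_i$ with $\hat\sigma\to\sigma$. This proves (\ref{acp}). \hfill$\Box$

\section*{References}
\begin{description}
\item[] \textsc{Birman, M.S.} and \textsc{Solomjak, M.Z.} (1967), ``Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$,'' \textit{Math. USSR-Sb.}, 2, 295-317.
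\item[] \textsc{Brown, L.D., Low, M.G.} and \textsc{Zhao, L.H.} (1997), ``Superefficiency in nonparametric function estimation,'' \textit{Ann. Statist.}, 25, 2607-2625.
\item[] \textsc{Cox, D.D.} (1993), ``An analysis of Bayesian inference for nonparametric regression,'' \textit{Ann. Statist.}, 21, 903-923.
\item[] \textsc{Duchon, J.} (1977), ``Splines minimizing rotation-invariant semi-norms in Sobolev spaces,'' \textit{Lecture Notes in Math.}, 571, 85-100.
\item[] \textsc{Dupont, T.} and \textsc{Scott, R.} (1980), ``Polynomial approximation of functions in Sobolev spaces,'' \textit{Math. Comp.}, 34, 441-463.
\item[] \textsc{Eilers, P.H.C.} and \textsc{Marx, B.D.} (2003), ``Multivariate calibration with temperature interaction using two-dimensional penalized signal regression,'' \textit{Chemometr. Intell. Lab. Syst.}, 66, 159-174.
\item[] \textsc{Hangelbroek, T., Narcowich, F.J.} and \textsc{Ward, J.D.} (2010), ``Kernel approximation on manifolds I: bounding the Lebesgue constant,'' \textit{SIAM J. Math. Anal.}, 42, 1732-1760.
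\item[] \textsc{Huang, J.Z.} and \textsc{Su, Y.} (2021), ``Asymptotic properties of penalized spline estimators in concave extended linear models: rates of convergence,'' \textit{Ann. Statist.}, 49, 3383-3407.
\item[] \textsc{Krivobokova, T.} (2013), ``Smoothing parameter selection in two frameworks for penalized splines,'' \textit{J. R. Statist. Soc. B}, 75, 725-741.
\item[] \textsc{Li, Y.} and \textsc{Ruppert, D.} (2008), ``On the asymptotics of penalized splines,'' \textit{Biometrika}, 95, 415-436.
\item[] \textsc{Low, M.G.} (1997), ``On nonparametric confidence intervals,'' \textit{Ann. Statist.}, 25, 2547-2554.
\item[] \textsc{Marra, G.} and \textsc{Wood, S.N.} (2012), ``Coverage properties of confidence intervals for generalized additive model components,'' \textit{Scand. J. Statist.}, 39, 53-74.
\item[] \textsc{Nychka, D.} (1988), ``Bayesian confidence intervals for smoothing splines,'' \textit{J. Amer. Statist. Assoc.}, 83, 1134-1143.
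\item[] \textsc{Nychka, D.} (1995), ``Splines as local smoothers,'' \textit{Ann. Statist.}, 23, 1175-1197.
\item[] \textsc{Silverman, B.W.} (1984), ``Spline smoothing: the equivalent variable kernel method,'' \textit{Ann. Statist.}, 12, 898-916.
\item[] \textsc{Sniekers, S.} and \textsc{van der Vaart, A.} (2015), ``Adaptive Bayesian credible sets in regression with a Gaussian process prior,'' \textit{Electron. J. Statist.}, 9, 2475-2527.
\item[] \textsc{Stone, C.J.} (1980), ``Optimal rates of convergence for nonparametric estimators,'' \textit{Ann. Statist.}, 8, 1348-1360.
\item[] \textsc{Szab\'o, B., van der Vaart, A.W.} and \textsc{van Zanten, J.H.} (2013), ``Empirical Bayes scaling of Gaussian priors in the white noise model,'' \textit{Electron. J. Statist.}, 7, 991-1018.
\item[] \textsc{Szab\'o, B., van der Vaart, A.W.} and \textsc{van Zanten, J.H.} (2015), ``Frequentist coverage of adaptive nonparametric Bayesian credible sets,'' \textit{Ann. Statist.}, 43, 1391-1428.
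\item[] \textsc{Tuo, R.} and \textsc{Zou, L.} (2024), ``Asymptotic theory for linear functionals of kernel ridge regression,'' arXiv:2403.04248.
\item[] \textsc{Utreras, F.I.} (1988), ``Convergence rates for multivariate smoothing spline functions,'' \textit{J. Approx. Theory}, 52, 1-27.
\item[] \textsc{Wahba, G.} (1983), ``Bayesian `confidence intervals' for the cross-validated smoothing spline,'' \textit{J. R. Statist. Soc. B}, 45, 133-150.
\item[] \textsc{Wahba, G.} (1985), ``A comparison of GCV and GML for choosing the smoothing parameter in the generalized spline smoothing problem,'' \textit{Ann. Statist.}, 13, 1378-1402.
\item[] \textsc{Wiesenfarth, M., Krivobokova, T., Klasen, S.} and \textsc{Sperlich, S.} (2012), ``Direct simultaneous inference in additive models and its application to model undernutrition,'' \textit{J. Amer. Statist. Assoc.}, 107, 1286-1296.
\item[] \textsc{Wood, S.N.} (2011), ``Fast stable restricted maximum likelihood and marginal likelihood estimation of semiparametric generalized linear models,'' \textit{J. R. Statist. Soc. B}, 73, 3-36.
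\item[] \textsc{Xiao, L.} (2019), ``Asymptotics of bivariate penalised splines,'' \textit{J. Nonparametr. Stat.}, 31, 289-314.
\item[] \textsc{Xiao, L., Li, Y.} and \textsc{Ruppert, D.} (2013), ``Fast bivariate P-splines: the sandwich smoother,'' \textit{J. R. Statist. Soc. B}, 75, 577-599.
\end{description}
\end{document}
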